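\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\def\K{{\mathbb K}}
\def\Sym{{\mathfrak S}}
\def\ncsym{{\mathcal N}}
\def\cosym{{\mathcal C}}
\def\W{{\mathcal W}}
\def\m{{\mathbf m}}
\def\x{{\mathbf x}}
\def\q{{\boldsymbol q}}
\def\A{{\mathbf A}}
\def\B{{\mathbf B}}
\def\C{{\mathbf C}}
\def\U{{\mathbf U}}
\def\V{{\mathbf V}}
\newcommand{\Hilb}[2]{\mathrm{Hilb}_{#1}(#2)}

\title[A parity rule for noncommutative coinvariants]{%
A parity rule for the coinvariant space of the symmetric polynomials
in non-commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Bergeron and Lauve showed that the algebra
$\K\langle\x\rangle^{\Sym_n}$ is the tensor product of a coinvariant
space and the space of place-action invariants. We give a short proof,
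which is the same for finitely and infinitely many variables. Our
coinvariant space is spanned by the monomial symmetric polynomials that
pass a parity test, and the isomorphism is multiplication.
\vskip 2ex

\noindent{\sc R\'esum\'e.}\ F.~Bergeron et Lauve ont montr\'e que
$\K\langle\x\rangle^{\Sym_n}$ est le produit tensoriel d'un espace
coinvariant et de l'espace des invariants de l'action par positions.
Nous en donnons une preuve courte, valable pour $n$ fini ou infini.
L'espace coinvariant est d\'ecrit par une r\`egle de parit\'e, et
l'isomorphisme est la multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theorems of Chevalley \cite{Che} and Shephard--Todd \cite{SheTod}
allow one to divide a polynomial ring by the invariants of a reflection
group. For the symmetric group $\Sym_n$ acting on $S=\K[\x]$, with
$\x=\{x_1,\ldots,x_n\}$ and $\K$ of characteristic zero, they give
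\[
   S\simeq S_{\Sym_n}\otimes S^{\Sym_n},
\]
where the first factor is the coinvariant space. When the variables do not
commute, the invariants form a much larger algebra
$\ncsym=\K\langle\x\rangle^{\Sym_n}$, introduced by Wolf \cite{Wol} and
studied further in \cite{BRRZ,RosSag}. Its elements that are also unchanged
by permuting the places in each monomial form a subspace $\Lambda$, of the
same graded dimension as $S^{\Sym_n}$. F.~Bergeron and Lauve
\cite[Theorem~1]{BerLau} proved that $\ncsym$ can in turn be divided by
$\Lambda$: there is an explicit subspace $\cosym\subseteq\ncsym$ with
$\ncsym\simeq\cosym\otimes\Lambda$ as graded vector spaces.

We give a simpler proof of their theorem. The monomial basis $\{m_w\}$ of
$\ncsym$ is indexed by restricted growth words. Call $12\cdots k$ the
\textbf{staircase} of size $k$. Peel staircases off the right end of $w$
for as long as their sizes strictly decrease, and call $w$ \textbf{even}
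if the number removed is even.

\begin{theo}\label{thm:main}
Let $\K$ be any field and let $1\le n\le\infty$. Let $\cosym$ be the span
of the $m_u$ indexed by even restricted growth words $u$. Then
multiplication is an isomorphism of graded vector spaces
\[
   \cosym\otimes\Lambda\ \stackrel{\simeq}{\longrightarrow}\ \ncsym .
\]
\end{theo}

Writing $\Hilb{t}{\mathcal V}=\sum_d \dim\mathcal V_d\,t^d$ for the
\textbf{Hilbert series} of a graded space $\mathcal V$, the numerical
content of the theorem is
\begin{equation}\label{eq:hilb}
   \Hilb{t}{\cosym}=\Hilb{t}{\ncsym}\,\prod_{k=1}^{n}(1-t^k).
\end{equation}
We prove \eqref{eq:hilb} first, by expanding the product. This already
gives the theorem in the form stated in \cite{BerLau}. Reading off one
coefficient then shows that multiplication is an isomorphism.

The proof in \cite{BerLau} has two cases. For $n=\infty$, it applies the
crossed product theorem of Blattner, Cohen and Montgomery \cite{BCM} to the
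abelianization map; see \cite{AguLau} for later Hopf-theoretic results of
this kind. For $n<\infty$, it finds lexicographic leading terms in the
quasi-shuffle product, splits words into Wolf's free generators, and
regroups these into ``bimodal'' words. One can also reach a decomposition
for finite $n$ by taking invariants in the mixed Chevalley theorem of
N.~Bergeron, Reutenauer, Rosas and Zabrocki \cite{BRRZ} (see also
\cite{BRZ}), which involves the free Lie algebra and the classical
harmonics. The argument below needs no division into cases, term order,
free generators, or Hopf or Lie theory, and it quotes no earlier result.

Two ideas are borrowed. From \cite{BerLau} we take the use of restricted
growth words, with one word of each shape standing for a basis element of
$\Lambda$, although our choice of words is different. Resolving an
alternating sum by the parity of a monotone run is D\'esarm\'enien's device
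for counting derangements \cite{Des}. The factorization \eqref{eq:factor}
below is an analog of the associated ``pixed factorization'' of
permutations \cite{FoaHan}.

Section~\ref{sec:ncsym} fixes notation, and Section~\ref{sec:proof}
contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:variations} varies the construction to recover two
refinements from \cite{BerLau}: the coinvariant space may be chosen to be a
free subalgebra, and for $n=\infty$ it may be chosen so that
\eqref{eq:hilb} holds shape by shape. Our spaces differ from theirs, and we
do not revisit their description of the Hopf kernel of abelianization.

\section{The algebra $\ncsym$ and its place-action invariants}
\label{sec:ncsym}

\subsection{The monomial basis of $\ncsym$}
We write a monomial $x_{i_1}\cdots x_{i_d}$ as the word $i_1\cdots i_d$,
with letters at most $n$. For $n=\infty$, the elements of $\ncsym$ are
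invariant series of bounded degree.

A \textbf{restricted growth word} is a word whose letters make their first
appearances in the order $1,2,3,\ldots$\,. Let $\W$ be the set of these
words, including the empty one. It is closed under concatenation and under
taking prefixes, and it has finitely many elements of each length. Renaming
letters in order of appearance shows that each $\Sym_n$-orbit of words
contains exactly one $w\in\W$. The orbit sums $m_w$ ($w\in\W$) therefore
form a basis of $\ncsym$. For instance, $m_{122}=x_1x_2x_2+x_2x_1x_1$ when
$n=2$.

We need just one fact about products. For $v,w\in\W$ and $f\in\ncsym$,
\begin{equation}\label{eq:coeff}
   \text{coefficient of $w$ in $m_vf$}\ =\
   \begin{cases}
     \text{coefficient of $y$ in $f$} & \text{if } w=vy,\\
     0 & \text{if $v$ is not a prefix of $w$.}
   \end{cases}
\end{equation}
Indeed, the prefixes of $w$ lie in $\W$, and $v$ is the only word of $\W$
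that occurs in $m_v$.

\subsection{The place-action}
The group $\Sym_d$ acts on words of length $d$ by permuting positions, and
$\Lambda_d$ is the subspace of $\ncsym_d$ fixed by this
\textbf{place-action}. The \textbf{shape} of a word is the integer partition
formed by the multiplicities of its letters. Two words differ by a renaming
of letters and a permutation of positions exactly when they have the same
shape. Hence $\Lambda=\bigoplus_d\Lambda_d$ has the basis
\[
   \m_\mu:=\text{the sum of all words of shape }\mu ,
\]
where $\mu$ runs over the partitions with at most $n$ parts. (These are
scalar multiples of the basis elements used in \cite{BerLau}.) Counting
such partitions by their columns gives
\begin{equation}\label{eq:hilb-lambda}
   \Hilb{t}{\Lambda}=\prod_{k=1}^n\frac1{1-t^k}.
\end{equation}

\section{The coinvariant space of $\ncsym$ (Case: \ any $n$)}
\label{sec:proof}

\subsection{Even words}
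Put $s_k:=12\cdots k$ for $1\le k\le n$. A word ends with at most one
staircase, since the size must be its last letter. The peeling described
in the introduction is thus unambiguous. Let $r(w)$ be the number of
staircases it removes from $w\in\W$. Then there is exactly one way to write
\begin{equation}\label{eq:peel}
   w=v\,s_{k_1}s_{k_2}\cdots s_{k_i},\qquad
   v\in\W,\quad k_1<k_2<\cdots<k_i,
\end{equation}
for each $i$ with $0\le i\le r(w)$, and there is no way for larger $i$. We
call $w$ even or odd according to the parity of $r(w)$. For example,
\[
   r(122)=0,\qquad
   r(122\,\underline{1}\,\underline{123})=2,\qquad
   r(122\,123\,\underline{12})=1.
\]
The even words of length at most $3$ are the empty word, $112$ and $122$
(when $n\ge2$).

\subsection{Dimension enumeration}

\begin{prop}\label{prop:count}
Formula \eqref{eq:hilb} holds. By \eqref{eq:hilb-lambda}, the spaces
$\cosym\otimes\Lambda$ and $\ncsym$ thus have the same dimension in each
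degree.
\end{prop}

\begin{proof}
Expanding the right-hand side of \eqref{eq:hilb} gives one term
$(-1)^i\,t^{|v|+k_1+\cdots+k_i}$ for each $v\in\W$ and each list
$k_1<\cdots<k_i$ of staircase sizes. Group the terms according to the word
$w$ in \eqref{eq:peel}. The result is
\[
   \sum_{w\in\W}t^{|w|}\sum_{i=0}^{r(w)}(-1)^i
   \ =\sum_{w\text{ even}}t^{|w|}\ =\ \Hilb{t}{\cosym}. \qedhere
\]
\end{proof}

\subsection{Proof of main theorem}

\begin{lemm}\label{lem:parity}
If $u\in\W$ is even and $v\in\W$, then $uv$ and $v$ have the same parity.
\end{lemm}

\begin{proof}
A nonempty $v$ begins with the letter $1$, which occurs in a staircase only
in first position. So no staircase in $uv$ overlaps both $u$ and $v$. The
peeling of $uv$ therefore starts with the $r(v)$ steps of the peeling of
$v$. Either it stops there, or $v$ is used up and it continues with the
$r(u)$ steps of the peeling of $u$.
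\end{proof}

Given a partition $\mu$ with at most $n$ parts, let $k_1\ge\cdots\ge k_l$
be its column lengths. Its \textbf{column word}
\[
   c_\mu:=s_{k_1}s_{k_2}\cdots s_{k_l}
\]
has shape $\mu$; for instance, $c_{321}=123\,12\,1$. A nonempty prefix of
$c_\mu$ is again a product of staircases of weakly decreasing sizes, so it
has $r=1$ and is odd. Lemma~\ref{lem:parity} now gives
\begin{equation}\label{eq:longest}
   \textit{an even word $u$ is the longest even prefix of $u\,c_\mu$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count}, it suffices to show that the products
$m_u\m_\mu$ ($u$ even) of a given degree are linearly independent. Take a
nontrivial linear combination of them. Among the products that appear with
nonzero coefficient, choose $m_u\m_\mu$ with $u$ as short as possible. The
word $u\,c_\mu$ occurs in this product. Suppose it occurs in a product
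$m_v\m_\nu$ appearing in the combination. By \eqref{eq:coeff}, $v$ is a
prefix of $u\,c_\mu$. As $v$ is even and $|v|\ge|u|$, \eqref{eq:longest}
forces $v=u$. Then $c_\mu$ occurs in $\m_\nu$, so $\nu=\mu$. Hence nothing
cancels the word $u\,c_\mu$, and the combination is nonzero.
\end{proof}

As an illustration, for $n\ge4$ the even words of length $4$ are
\[
   1112,\quad 1122,\quad 1123,\quad 1213,\quad
   1222,\quad 1223,\quad 1232,\quad 1233 .
\]
Their eight monomials $m_u$, the two products $m_{112}\m_1$ and
$m_{122}\m_1$, and the five $\m_\mu$ with $\mu\vdash4$ make up a basis of
the $15$-dimensional space $\ncsym_4$.

\section{Two variations on the coinvariant space}\label{sec:variations}

\subsection{A free subalgebra}
The space $\cosym$ need not be closed under multiplication: the odd word
$112211$ occurs in $m_{112}m_{122}$. To obtain a subalgebra, call a nonempty
even word \textbf{irreducible} if it is not the concatenation of two
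nonempty even words.

\begin{prop}\label{prop:free}
For $1\le n\le\infty$, the $m_g$ with $g$ irreducible freely generate a
subalgebra $\cosym'$ of $\ncsym$, and multiplication
$\cosym'\otimes\Lambda\to\ncsym$ is an isomorphism of graded vector spaces.
\end{prop}

\begin{proof}
The map $(u,\mu)\mapsto u\,c_\mu$ is injective by \eqref{eq:longest}, so it
is onto $\W$ by Proposition~\ref{prop:count}. That is, each $w\in\W$
factors uniquely as
\begin{equation}\label{eq:factor}
   w=u\,c_\mu\qquad(u\text{ even}).
\end{equation}
Factoring $u$ into irreducibles, we see that $w$ is either a column word or
of the form $gv$, with $g$ irreducible and $v\in\W$. So the family
consisting of all $\m_\mu$ and all $m_gm_v$ has at least $\dim\ncsym_d$
members of degree $d$.

This family is linearly independent. Consider a relation among its members
of degree $d$. No prefix of $c_\mu$ is irreducible, so by \eqref{eq:coeff}
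the only member containing $c_\mu$ is $\m_\mu$. Hence no $\m_\mu$ appears
in the relation. If any other term appears, choose one, $m_gm_v$, with $g$
shortest. A prefix of $gv$ longer than $g$ has the form $gv'$ with
$v'\in\W$ nonempty. If $gv'$ is even, then so is $v'$ by
Lemma~\ref{lem:parity}, so $gv'$ is never irreducible. By \eqref{eq:coeff},
the word $gv$ occurs in $m_gm_v$ and in no other term of the relation, a
contradiction.

The family is thus a basis, and
$\ncsym=\Lambda\oplus\bigoplus_g m_g\ncsym$, with left multiplication by
each $m_g$ injective. By induction on degree, the products
$m_{g_1}\cdots m_{g_j}\m_\mu$ ($j\ge0$) form a basis of $\ncsym$. Both
assertions follow.
\end{proof}

\subsection{Shape enumeration (Case: \ $n=\infty$)}
The \textbf{type} of a word of length $d$ is the set partition of
$[d]=\{1,\ldots,d\}$ that groups positions carrying equal letters. Orbits
of words correspond to types, so we may write the monomial basis as
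$\{m_\A\}$, with $\A$ a set partition. Let $\q_\A$ be the product of
commuting variables $q_{|A|}$ over the blocks $A$ of $\A$. The
\textbf{shape Hilbert series} $\Hilb{\q}{\mathcal V}$ of a space spanned by
some of the $m_\A$ is the sum of the corresponding $\q_\A$.

For set partitions $\A$ of $[d]$ and $\B$ of $[e]$, let $\A|\B$ be the set
partition of $[d+e]$ obtained by adjoining to $\A$ the blocks of $\B$
shifted by $d$. We use this product in place of concatenation, and the
one-block partitions $\sigma_k=\{[k]\}$ in place of staircases. A set
partition has at most one expression $\B|\sigma_k$, so peeling is again
unambiguous. Call $\A$ \textbf{block-even} if the number of $\sigma_k$
removed, in strictly decreasing sizes, is even. The next result recovers
the series of \cite[Corollary~2]{BerLau}.

\begin{prop}\label{prop:shape}
Let $n=\infty$, and let $\cosym''$ be the span of the $m_\U$ with $\U$
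block-even. Then multiplication $\cosym''\otimes\Lambda\to\ncsym$ is an
isomorphism of graded vector spaces, and
\[
   \Hilb{\q}{\cosym''}=\Hilb{\q}{\ncsym}\,\prod_{k\ge1}(1-q_k).
\]
\end{prop}

\begin{proof}
Since $\q_{\B|\sigma_k}=\q_\B\,q_k$, expanding the right-hand side as in
Proposition~\ref{prop:count} counts $\q_\A$ once if $\A$ is block-even and
zero times otherwise. This proves the formula. Setting $q_k=t^k$ shows that
the dimensions agree, so it remains to prove independence.

No block of $\A|\B$ meets both factors, so the proof of
Lemma~\ref{lem:parity} applies to this product. Put
$\C_\mu=\sigma_{\mu_1}|\sigma_{\mu_2}|\cdots$, which has shape $\mu$. Its
restriction to a nonempty initial segment is again a product of $\sigma_k$
of weakly decreasing sizes, and so is not block-even. Hence a block-even
$\U$ is the largest block-even restriction of $\U|\C_\mu$ to an initial
segment.

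In a nontrivial combination of the $m_\U\m_\mu$ of a given degree, choose a
term with $\U$ of least degree. It contains a word of type $\U|\C_\mu$. If
a term $m_\V\m_\nu$ contains the same word, then $\V$ is the restriction of
$\U|\C_\mu$ to an initial segment. This forces $\V=\U$, and then $\nu=\mu$.
So the combination is nonzero.
\end{proof}

For example, the block-even partitions of $[3]$ are $\{\{1\},\{2,3\}\}$ and
$\{\{1,3\},\{2\}\}$, and
\[
   \Hilb{\q}{\cosym''}
   =1+2\,q_2q_1+\bigl(3\,q_3q_1+2\,q_2^2+3\,q_2q_1^2\bigr)+\cdots .
\]

\begin{thebibliography}{12}

\bibitem{AguLau}
M.~Aguiar and A.~Lauve.
\newblock Lagrange's theorem for Hopf monoids in species.
\newblock {\em Canad. J. Math.}, 65(2):241--265, 2013.

\bibitem{BerLau}
F.~Bergeron and A.~Lauve.
\newblock Invariant and coinvariant spaces for the algebra of symmetric
  polynomials in non-commuting variables.
\newblock {\em Electron. J. Combin.}, 17(1):R166, 2010.
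\newblock Results are numbered here as in arXiv:0910.3024.

\bibitem{BRRZ}
N.~Bergeron, C.~Reutenauer, M.~Rosas, and M.~Zabrocki.
\newblock Invariants and coinvariants of the symmetric groups in
  noncommuting variables.
\newblock {\em Canad. J. Math.}, 60(2):266--296, 2008.

\bibitem{BCM}
R.~J. Blattner, M.~Cohen, and S.~Montgomery.
\newblock Crossed products and inner actions of Hopf algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 298(2):671--711, 1986.

\bibitem{BRZ}
E.~Briand, M.~Rosas, and M.~Zabrocki.
\newblock On the $\Sym_n$-module structure of the noncommutative harmonics.
\newblock {\em J. Combin. Theory Ser. A}, 115, 2008. arXiv:0704.1101.

\bibitem{Che}
C.~Chevalley.
\newblock Invariants of finite groups generated by reflections.
\newblock {\em Amer. J. Math.}, 77:778--782, 1955.

\bibitem{Des}
J.~D\'esarm\'enien.
\newblock Une autre interpr\'etation du nombre de d\'erangements.
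\newblock {\em S\'em. Lothar. Combin.}, B08b, 6 pp., 1984.

\bibitem{FoaHan}
D.~Foata and G.-N. Han.
\newblock Signed words and permutations, IV: Fixed and pixed points.
\newblock {\em Israel J. Math.}, 163, 2008. arXiv:math/0606566.

\bibitem{RosSag}
M.~H. Rosas and B.~E. Sagan.
\newblock Symmetric functions in noncommuting variables.
\newblock {\em Trans. Amer. Math. Soc.}, 358(1):215--232, 2006.

\bibitem{SheTod}
G.~C. Shephard and J.~A. Todd.
\newblock Finite unitary reflection groups.
\newblock {\em Canad. J. Math.}, 6:274--304, 1954.

\bibitem{Wol}
M.~C. Wolf.
\newblock Symmetric functions of non-commutative elements.
\newblock {\em Duke Math. J.}, 2(4):626--637, 1936.

\end{thebibliography}

\end{document}
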